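\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\Q}{\mathbf Q}
\newcommand{\bP}{\mathbf P}
\newcommand{\bS}{\mathbf S}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\HSP}{HSP}

\title{Optimal residual bounds in congruence modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

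\begin{document}
\maketitle

\begin{abstract}
By a theorem of Freese and McKenzie, if an $m$-element algebra $\A$ generates a residually small congruence modular variety, then the subdirectly irreducible members of this variety have size bounded by a function of $m$. We determine the best such function asymptotically: it is $2^{(1+O(1/m))(m-4)!}$. The lower bound is attained by Mal'tsev algebras with three basic operations. We also show that every subdirectly irreducible member is a quotient of a subalgebra of $\A^\ell$ with $\ell=(1+O(1/m))(m-2)!$, and that, if $\A$ has a $k$-edge term for a fixed $k$, its compatible relations are generated by those of arity $(1+O(1/m))(m-2)!$. In both statements $(m-2)!$ is necessary.
\end{abstract}

\section{Introduction}

Every algebra is a subdirect product of subdirectly irreducible algebras. To understand the variety $\HSP(\A)$ generated by a finite algebra $\A$, one therefore first asks how large its subdirectly irreducible members can be. The variety is \emph{residually small} if their cardinalities are bounded, and it has a \emph{finite residual bound} if they are bounded by a natural number.

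If $\HSP(\A)$ is congruence distributive, then by J\'onsson's lemma \cite{Jo} no subdirectly irreducible member is larger than $\A$. For arbitrary finite algebras, on the other hand, McKenzie \cite{Mc} showed that having a finite residual bound is undecidable. Between these extremes lie the congruence modular varieties, which include all varieties of groups, rings and modules, and all varieties with a Mal'tsev term or an edge term. Here Freese and McKenzie \cite{FM81,FM87} proved that a finitely generated residually small variety always has a finite residual bound, which depends only on $m=|A|$. This raises a quantitative question.

\begin{question}\label{q:main}
How large can a subdirectly irreducible algebra be in a residually small congruence modular variety generated by an $m$-element algebra?
\end{question}

Freese and McKenzie bound the size of a certain ring by a doubly exponential function of $m$, and the size of its subdirectly irreducible modules by the factorial of that number. Kearnes sharpened the estimate for modules \cite{Ke91}, and obtained explicit bounds outside the modular setting \cite{Ke96}. The best upper bound that we know of has the form $m^{m^{m+O(1)}}$, see \cite[Section A.5]{Br}. We know of no earlier example in which the growth is doubly exponential.

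Our main result, Theorem~\ref{thm:main}, answers Question~\ref{q:main} up to a factor $1+O(1/m)$ in the exponent. The maximum size $\rho(m)$ satisfies
\[
\log_2\rho(m)=(m-4)!+O\bigl((m-5)!\bigr).
\]
So a doubly exponential bound is unavoidable, even for Mal'tsev algebras of a fixed finite signature, while the known bound on $\log_2\rho(m)$ is too large by an exponential factor. The same theorem determines the least $\ell$ for which all subdirectly irreducible members always lie in $\HS(\A^\ell)$: it is $(m-2)!+O((m-3)!)$.

The proof starts from the Freese--McKenzie representation of a subdirectly irreducible algebra over factors of $\A$. As in the work of Kearnes and Szendrei \cite{KS12,KS16}, we sort the coordinates of this representation by the factor together with its map onto a common quotient. Estimating a module by duality is also a classical device, cf.~\cite{Ke91}. What is new is a count showing that only a few very small configurations matter asymptotically, together with the exact cost of each of them, and examples that realize these costs.

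Residual bounds also govern the arity of relational bases. Kearnes and Szendrei \cite{KS12} proved that, if $\A$ has a $k$-edge term and generates a residually small variety, then its compatible relations are generated by those of arity $\max(k,m^{O(m)})$. Bul\'in and Kompatscher \cite{BK} decompose critical relations of large arity into relations of arity at most $3\ell$, and record only a doubly exponential bound on $\ell$. In Theorem~\ref{thm:arity} we show that, for fixed $k$, the optimal arity is $(m-2)!+O((m-3)!)$.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} fixes notation, recalls the commutator theory that we use, and presents the examples behind all lower bounds. Section~\ref{sec:tools} introduces marked factors and counts them. The main result is proved in Section~\ref{sec:main}, and the bound on relational bases in Section~\ref{sec:rel}. Section~\ref{sec:disc} treats algebras with a group operation and lists open questions.

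\section{Preliminaries}\label{sec:prelim}

A \emph{factor} of $\A$ is an algebra $\C/\delta$ with $\C\le\A$ and $\delta\in\Con(\C)$. A congruence $\eta$ of a finite algebra $\B$ is \emph{meet irreducible} if it has a unique upper cover, which we denote by $\eta^*$. Equivalently, $\B/\eta$ is subdirectly irreducible, with \emph{monolith} $\eta^*/\eta$.

A \emph{compatible relation} of $\A$ is a nonempty subuniverse of a finite power of $\A$. A relation is \emph{pp-definable} from other relations if it can be defined from them and equality by conjunction and existential quantification. An operation that preserves some relations preserves every relation pp-definable from them.

For the definition of a $k$-edge term see \cite{BI}. We need only that a Mal'tsev term yields a $k$-edge term for every $k\ge2$, that a $k$-edge term implies congruence modularity \cite{BI}, and Theorem~\ref{thm:KS} below.

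\begin{definition}
Let $\cA_m$ be the class of $m$-element algebras, of any signature, that generate a residually small congruence modular variety. We define:
\begin{itemize}
\item $\rho(m)$ as the maximum size of a subdirectly irreducible $\bS\in\HSP(\A)$ with $\A\in\cA_m$;
\item $\ell(m)$ as the least $\ell$ such that $\bS\in\HS(\A^\ell)$ for all such $\A$ and $\bS$;
\item $r_k(m)$ as the least $r$ such that, whenever $\A\in\cA_m$ has a $k$-edge term, all its compatible relations are pp-definable from those of arity at most $r$.
\end{itemize}
\end{definition}

Asymptotic statements refer to $m\to\infty$. The implied constants never depend on the algebras involved.

\subsection{Commutators and residual smallness}

Our reference for the modular commutator is \cite{FM87}. The commutator $[\alpha,\beta]$ is symmetric, lies below $\alpha\wedge\beta$, and distributes over joins. For $\eta\le\alpha,\beta$ we have $[\alpha/\eta,\beta/\eta]=([\alpha,\beta]\vee\eta)/\eta$. A congruence $\nu$ is \emph{abelian} if $[\nu,\nu]=0$. This property passes to subalgebras and products.

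The \emph{centralizer} $(\delta:\alpha)$ is the largest $\gamma$ with $[\gamma,\alpha]\le\delta$. The properties just listed give
\begin{equation}\label{eq:persp}
\alpha\wedge\beta=0\quad\Longrightarrow\quad(0:\alpha)=(\beta:\alpha\vee\beta).
\end{equation}

\begin{theorem}[{\cite[Theorems 10.14 and 10.15]{FM87}}]\label{thm:FM}
Let $\A$ be a finite algebra such that $\HSP(\A)$ is congruence modular. Then $\HSP(\A)$ is residually small if and only if the congruences of every subalgebra of $\A$ satisfy
\begin{equation}\tag{C1}
[\alpha\wedge\beta,\beta]=\alpha\wedge[\beta,\beta].
\end{equation}
In that case $\HSP(\A)$ has a finite residual bound, and {\rm(C1)} holds in all its members.
\end{theorem}

Suppose that a subdirectly irreducible member of such a variety has an abelian monolith $\mu$, and let $\nu=(0:\mu)$. Then (C1) gives $\mu\wedge[\nu,\nu]=[\mu,\nu]=0$. Hence \emph{the centralizer of an abelian monolith is abelian}.

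\begin{theorem}[{\cite[Chapter 5]{FM87}}]\label{thm:diff}
Every congruence modular variety has a ternary term $d$ with the following properties, for every abelian congruence $\nu$ of one of its members. Each $\nu$-class carries an abelian group structure in which $d(a,b,c)=a-b+c$. Moreover, for every term $t$ and all tuples with $a_s\mathrel\nu b_s\mathrel\nu c_s$ for each $s$,
\[
t\bigl(d(a_1,b_1,c_1),\dots,d(a_k,b_k,c_k)\bigr)=d\bigl(t(\bar a),t(\bar b),t(\bar c)\bigr).
\]
\end{theorem}

\subsection{Three examples}\label{sec:examples}

All our examples have the same shape. Let $X=\{1,\dots,n\}$ with $n\ge1$, let $V$ be a finite vector space over $\mathbb F_2$, and let $A$ be the disjoint union of $X$ and $V$. Let $\pi\colon A\to X\cup\{o\}$ fix $X$ and send $V$ to a new point $o$. Let $v\colon A\to V$ fix $V$ and send $X$ to $0$. An element $a$ is determined by $\pi(a)$ and $v(a)$.

Let $t$ be the discriminator on $X\cup\{o\}$, so $t(x,y,z)$ is $z$ if $x=y$, and $x$ otherwise. Put
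\[
p(a,b,c)=\begin{cases}
t(\pi a,\pi b,\pi c)&\text{if this element lies in }X,\\
v(a)+v(b)+v(c)&\text{otherwise.}
\end{cases}
\]
Then $p$ is a Mal'tsev operation, and for $x\in X$ and $b\ne x$ we have
\begin{equation}\label{eq:switch}
p(x,x,c)=c,\qquad p(x,b,c)=x.
\end{equation}

Call an operation $f$ on $A$ \emph{admissible} if, once $\pi(a_1),\dots,\pi(a_k)$ are fixed, $\pi f(\bar a)$ is constant and $vf(\bar a)$ is an affine function of $v(a_1),\dots,v(a_k)$. The operation $p$ is admissible, and admissible operations are closed under composition.

\begin{lemma}\label{lem:admissible}
If all basic operations of $\A$ are admissible and $p$ is one of them, then $\A\in\cA_{|A|}$.
\end{lemma}

\begin{proof}
The variety is congruence modular because $p$ is a Mal'tsev operation. We check (C1) in a subalgebra $\C$. By admissibility, the kernel $\nu$ of $\pi$ on $C$ is a congruence that satisfies the term condition, so it is abelian. If $\beta\le\nu$, both sides of (C1) are therefore $0$.

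Otherwise $\beta$ contains a pair $(x,b)$ with $x\in X$ and $b\ne x$, and \eqref{eq:switch} shows that $\beta=1$. For $(c,c')\in\alpha$ we have $p(x,b,c)=p(x,b,c')$. By the term condition, $c=p(x,x,c)$ and $c'=p(x,x,c')$ are related by $[\alpha,1]$. Thus $[\alpha,1]=\alpha$ for all $\alpha$, and both sides of (C1) equal $\alpha$.
\end{proof}

Let $G$ be the symmetric group on $X$. For $x\in X$ define $\hat x\in A^G$ by $\hat x(\sigma)=\sigma(x)$, and put
\[
B=\hat X\cup V^G,\qquad \hat X=\{\hat x\mid x\in X\}.
\]
The discriminator commutes with permutations. Hence $B$ is closed under $p$, and $p$ acts on $B$ by the same formula as on $A$, with $\hat X$ and $V^G$ in place of $X$ and $V$.

Consequently, for every subspace $U\le V^G$, the set $\hat X\cup U$ is closed under $p$. Also, $p$ preserves the equivalence $\theta_U$ on $B$ whose classes are the cosets of $U$ and the singletons in $\hat X$. By \eqref{eq:switch}, a congruence of $(B/\theta_U;p)$ that relates some $\hat x$ to another element is the total congruence.

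\begin{example}\label{ex:size}
For $m\ge5$ we have $\rho(m)\ge2^{(m-4)!+1}+m-4$.
\end{example}

\begin{proof}
Take $n=m-4$ and $V=\mathbb F_2^2$, and write $v=(v_1,v_2)$. Let $\A=(A;p,f,g)$, where
\[
f(c)=(v_2(c),0),\qquad
g(a,b,c)=\begin{cases}(0,v_2(c))&\text{if }a,b\in X\text{ and }a<b,\\(0,0)&\text{otherwise.}\end{cases}
\]
These operations are admissible, so $\A\in\cA_m$. Since $f$ and $g$ take values in $V$, the set $B$ is a subuniverse of $\A^G$.

Let $U$ be the kernel of the surjective linear map
\[
V^G\to W=\mathbb F_2\times\mathbb F_2^G,\qquad w\mapsto\Bigl(\sum_{\sigma}v_1(w(\sigma)),\;v_2\circ w\Bigr).
\]
The operations $f$ and $g$ ignore first coordinates, so $\theta_U$ is a congruence. The quotient $\bS=\B/\theta_U$ has universe $\hat X\cup W$, of size $n+2^{n!+1}$. For $(e,\psi)\in W$ we have
\[
f(e,\psi)=\Bigl(\sum_\sigma\psi(\sigma),\,0\Bigr),\qquad
g(\hat x,\hat y,(e,\psi))=(0,\psi\cdot\mathbf 1_{xy}),
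\]
where $\mathbf 1_{xy}$ is the indicator function of $\{\sigma\mid\sigma(x)<\sigma(y)\}$.

We show that every congruence $\alpha\ne0$ of $\bS$ relates $(1,0)$ to $(0,0)$. We may assume that $\alpha$ is not total. Then it relates two distinct elements of $W$, and, by means of $p$, it relates some nonzero $(e,\psi)$ to $(0,0)$. If $\psi=0$ we are done.

Otherwise choose $\sigma$ with $\psi(\sigma)=1$. Apply the polynomials $g(\hat x,\hat y,\cdot)$ with $x=\sigma^{-1}(i)$ and $y=\sigma^{-1}(i+1)$, for $i=1,\dots,n-1$. This turns $\psi$ into the indicator function of $\{\sigma\}$, and an application of $f$ then gives $(1,0)$. All these polynomials fix $(0,0)$. Hence $\bS$ is subdirectly irreducible.
\end{proof}

In the other two examples $n=m-2$ and $V=\mathbb F_2$, and $U\le V^G$ is the subspace of vectors of even weight. For $\sigma\in G$, let $g_\sigma\colon A^n\to V$ take the value $1$ at $(\sigma(1),\dots,\sigma(n))\in X^n$, and the value $0$ elsewhere. These operations and their sums are admissible.

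For $b_1,\dots,b_n\in B$, the vector $g_\sigma(b_1,\dots,b_n)\in V^G$ has weight one if the $b_i$ are distinct elements of $\hat X$. In all other cases it is zero.

\begin{example}\label{ex:power}
For $m\ge3$ we have $\ell(m)\ge(m-2)!$.
\end{example}

\begin{proof}
Let $\A$ have as basic operations $p$, all $g_\sigma$, and the constant operation $0$. Then $B$ is a subuniverse of $\A^G$ and $\theta_U$ is a congruence. The quotient $\bS$ has universe $\hat X\cup\mathbb F_2$. Every nonzero congruence of $\bS$ relates the two elements of $\mathbb F_2$, so $\bS$ is subdirectly irreducible. In $\bS$ we have $g_\sigma(\hat1,\dots,\hat n)\ne0$ for all $\sigma$.

Suppose that $\bS$ is a homomorphic image of a subalgebra of $\A^\ell$, and choose preimages $b_1,\dots,b_n$ of $\hat1,\dots,\hat n$. For each $\sigma$ we have $g_\sigma(b_1,\dots,b_n)\ne0$. So there is a coordinate in which $(b_1,\dots,b_n)$ equals $(\sigma(1),\dots,\sigma(n))$. Distinct permutations need distinct coordinates, whence $\ell\ge n!$.
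\end{proof}

\begin{example}\label{ex:arity}
For $m\ge3$ and $k\ge2$ we have $r_k(m)\ge(m-2)!$.
\end{example}

\begin{proof}
Let $\A$ have as basic operations $p$ and all sums $g_\sigma+g_\tau$. Then $R=\hat X\cup U$ is a compatible relation, and $g_{\mathrm{id}}$ does not preserve it.

Let $T$ be a compatible relation of arity less than $n!$, and let $b_1,\dots,b_n\in T$. For some $\sigma$, the tuple $(\sigma(1),\dots,\sigma(n))$ occurs in no coordinate of $(b_1,\dots,b_n)$. Then $g_{\mathrm{id}}(\bar b)=(g_{\mathrm{id}}+g_\sigma)(\bar b)\in T$. So $g_{\mathrm{id}}$ preserves all such $T$, and $R$ is not pp-definable from them.
\end{proof}

\section{Modules and marked factors}\label{sec:tools}

From now on we fix $\A\in\cA_m$, and all algebras are finite members of $\HSP(\A)$.

\subsection{The module of an extension}

This subsection recalls a standard construction, cf.~\cite[Chapter 9]{FM87}, in the form that we need.

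An \emph{extension} of $\Q$ is an algebra $\B$ together with a surjective homomorphism $\B\to\Q$ whose kernel $\nu_\B$ is abelian. We write $B_x$ for the fibre over $x\in Q$. A \emph{morphism} of extensions is a homomorphism that commutes with the maps to $\Q$. The fibre product $\B_1\times_\Q\dots\times_\Q\B_n$ of extensions is an extension, and so is every subalgebra of an extension that maps onto $\Q$.

By Theorem~\ref{thm:diff}, $B_x$ is an affine space over an abelian group $M(\B)_x$ of size $|B_x|$. The elements of this group are the differences $a-b$ with $a,b\in B_x$, and they act by $c+(a-b)=d(a,b,c)$.

An \emph{operator} from $x$ to $y$ is given by a term $t$ and a tuple $\bar z$ over $Q$ with $t(x,\bar z)=y$. In any extension $\B$, choose a lift $\bar c$ of $\bar z$. By Theorem~\ref{thm:diff}, the map $a\mapsto t(a,\bar c)$ from $B_x$ to $B_y$ is affine. For another lift $\bar c'$, the same theorem gives
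\[
t(a,\bar c)=t(a,\bar c')-t(b,\bar c')+t(b,\bar c)\qquad(a,b\in B_x).
\]
So the linear part $M(\B)_x\to M(\B)_y$ does not depend on the lift.

We identify operators that induce the same map on every extension, and write $\Lambda(x,y)$ for the resulting set. Operators can be composed, and the identity maps are operators. If $t$ and $t'$ give operators from $x$ to $y$, then $d(t,t',y)$ gives their difference. Thus $\Lambda(x,y)$ is an abelian group.

A \emph{module} is a family $(M_x)_{x\in Q}$ of abelian groups on which the operators act. Submodules and homomorphisms are understood to respect this action. Every extension $\B$ has its module $M(\B)$. A morphism $h$ induces a module homomorphism $M(h)$, which is surjective if $h$ is. The module of a fibre product is the direct sum of the modules of its factors.

Changing one argument at a time, we obtain for every basic operation $f$ that
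\begin{equation}\label{eq:linear}
f(b_1+w_1,\dots,b_k+w_k)=f(b_1,\dots,b_k)+\sum_{s=1}^k\tau_s(w_s).
\end{equation}
Here the operators $\tau_s$ depend only on $f$ and on the images of $b_1,\dots,b_k$ in $Q$.

\begin{lemma}\label{lem:basic}
Let $\B$ be an extension of $\Q$.
\begin{enumerate}
\item[\rm(i)] The map $\alpha\mapsto N(\alpha)=\{a-b\mid(a,b)\in\alpha\}$ is an order isomorphism from the congruences below $\nu_\B$ to the submodules of $M(\B)$.
\item[\rm(ii)] Let $\mathbf R\le\B$ map onto $\Q$. Then $M(\mathbf R)$ is a submodule of $M(\B)$. The map $N\mapsto R+N$ sends the submodules containing $M(\mathbf R)$ to subuniverses of $\B$. It is injective, preserves intersections, and sends $M(\mathbf R)$ to $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $(a,b)\in\alpha$ and $c$ lies in the same fibre, then $d(a,b,c)$ is $\alpha$-related to $d(b,b,c)=c$. So $N(\alpha)_x$ is a subgroup whose orbits are the $\alpha$-classes in $B_x$. Operators preserve $N(\alpha)$ because polynomials preserve $\alpha$. Conversely, by \eqref{eq:linear}, the orbits of a submodule form a congruence.

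(ii) Each $R_x$ is nonempty and closed under $d$, so it is an orbit of $M(\mathbf R)_x$. Hence $(R+N)_x$ is the orbit of $N_x$ that contains $R_x$. The set $R+N$ is a subuniverse by \eqref{eq:linear}.
\end{proof}

In particular, if $\B$ is subdirectly irreducible with monolith $\mu\le\nu_\B$, then $L(\B)=N(\mu)$ is the least nonzero submodule of $M(\B)$.

\subsection{Marked factors}

\begin{definition}
A \emph{marked factor} over $\Q$ is a triple $(\C,\delta,\varphi)$ such that $\F=\C/\delta$ is a subdirectly irreducible factor of $\A$ with abelian monolith, and $\varphi\colon\F\to\Q$ is a surjective homomorphism whose kernel is the centralizer of the monolith. Its \emph{defect} is $u=|C|-|Q|\ge1$.
\end{definition}

By the remark after Theorem~\ref{thm:FM}, $\F$ is an extension of $\Q$, and we denote the marked factor simply by $\F$. It has at most $u$ fibres with more than one element, and $|M(\F)_x|\le u+1\le2^u$ for every $x$.

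The next lemma is the Freese--McKenzie representation \cite{FM81}, \cite[Chapter 10]{FM87}. We include a proof because we need it in this precise form.

\begin{lemma}\label{lem:rep}
Let $\bS\in\HSP(\A)$ be subdirectly irreducible with monolith $\mu$. If $\mu$ is not abelian, then $\bS\in\HS(\A)$. If $\mu$ is abelian, put $\Q=\bS/(0:\mu)$. Then there are marked factors $\F_1,\dots,\F_n$ over $\Q$, not necessarily distinct, and an extension $\B\le\F_1\times_\Q\dots\times_\Q\F_n$, such that there is a surjective morphism $\B\to\bS$ and $L(\F_i)\cong L(\bS)$ for all $i$.
\end{lemma}

\begin{proof}
The algebra $\bS$ is finite by Theorem~\ref{thm:FM}. So we may write $\bS=\B/\theta$, where $\B$ is a subalgebra of a finite power of $\A$.

Consider sets $\Sigma$ of meet irreducible congruences of $\B$ such that $\bigwedge\Sigma\le\theta$ and $\B/\eta\in\HS(\A)$ for all $\eta\in\Sigma$. Such sets exist, because each projection kernel is a meet of meet irreducible congruences. Choose $\Sigma$ so as to minimize $\sum_{\eta\in\Sigma}K^{|B/\eta|}$, where $K>|\Con(\B)|$. Note that $\Sigma\ne\emptyset$.

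For $\eta\in\Sigma$ put $\alpha_\eta=\eta^*\wedge\bigwedge(\Sigma\setminus\{\eta\})$. Replacing $\eta$ by all meet irreducible congruences $\zeta\ge\eta^*$ decreases the sum, and gives a set with meet $\alpha_\eta$. Hence $\alpha_\eta\not\le\theta$. We now factor $\B$ by $\bigwedge\Sigma$, and so assume that $\bigwedge\Sigma=0$.

We have $\alpha_\eta\ne0$ and $\alpha_\eta\wedge\eta=0$, so $\alpha_\eta\vee\eta=\eta^*$. By modularity $\alpha_\eta$ is an atom. Therefore $\alpha_\eta\wedge\theta=0$ and, again by modularity, $\alpha_\eta\vee\theta=\theta^*$. By \eqref{eq:persp}, the congruence $\nu=(\theta:\theta^*)$ equals $(\eta:\eta^*)$ for every $\eta\in\Sigma$. In particular $\eta\le\nu$.

If $\mu$ is not abelian, then $\nu=\theta$, so $\bS$ is a quotient of $\B/\eta\in\HS(\A)$.

If $\mu$ is abelian, then $\nu\ge\theta^*\ge\alpha_\eta$, and hence $\nu\ge\eta^*$. So $\B/\eta$ has an abelian monolith with centralizer $\nu/\eta$. It is thus isomorphic to a marked factor over $\Q=\B/\nu$, and $[\nu,\nu]\le\eta$. As $\bigwedge\Sigma=0$, the algebra $\B$ is an extension of $\Q$ that embeds into the fibre product of these factors.

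Finally, $N(\alpha_\eta)$ maps injectively into both $L(\B/\eta)$ and $L(\bS)$, because $\alpha_\eta$ meets $\eta$ and $\theta$ trivially and lies below $\eta^*$ and $\theta^*$. Both target modules are simple, so both maps are isomorphisms.
\end{proof}

\subsection{Counting marked factors}

For $1\le c\le b\le m$ put $\gamma_c(b)=\binom mb(b-c)!$.

\begin{lemma}\label{lem:gamma}
If $m\ge4c$, then $\gamma_c(b)\le m\,(m-c-1)!=(m-c)!+c\,(m-c-1)!$.
\end{lemma}

\begin{proof}
This is clear for $b=m$ and $b=m-1$. For $c<b\le m-1$ we have
\[
\frac{\gamma_c(b-1)}{\gamma_c(b)}=\frac{b}{(b-c)(m-b+1)}\le1.
\]
Indeed, if $b\ge2c$ then $b/(b-c)\le2\le m-b+1$. If $b<2c$ then $b/(b-c)<2c\le m-b+1$.
\end{proof}

Modularity limits the number of congruences that can occur in a marked factor.

\begin{lemma}\label{lem:congruences}
Let $\C\le\A$ and $u\ge1$. The number of meet irreducible $\delta\in\Con(\C)$ with $|C/\delta^*|\ge|C|-u$ is at most $\min(m^2,D_u)$, where $D_u=\sum_{i<u}\binom{u+1}2^i$.
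\end{lemma}

\begin{proof}
By a theorem of Dilworth \cite{Di}, a finite modular lattice has equally many meet irreducible and join irreducible elements. Join irreducible congruences are principal, which gives the bound $m^2$.

For the second bound, call the congruences $\delta$ in the statement \emph{small}. If $\delta$ is small, then $\delta^*$ contains at most $\binom{u+1}2$ unordered pairs of distinct elements. Let $\alpha\le\delta$, and let $\beta$ cover $\alpha$. Either $\beta\le\delta$, or $\beta\wedge\delta=\alpha$, in which case $\beta\vee\delta$ covers $\delta$. In both cases $\beta\le\delta^*$.

As $\beta$ is generated by $\alpha$ and one pair, it follows that every congruence below a small one has at most $\binom{u+1}2$ upper covers. Each small congruence is reached from $0$ by fewer than $u$ covering steps, since every step decreases the number of classes. This gives the bound $D_u$.
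\end{proof}

For $Z\subseteq Q$, let $n_u(Z)$ be the number of marked factors over $\Q$ of defect $u$ whose fibre over each element of $Z$ has more than one element.

\begin{lemma}\label{lem:count}
Fix $j\ge1$ and $e\in\{1,2\}$. For all $\Q$ and all $Z\subseteq Q$ with $|Z|=e$,
\[
\sum_{u\ge j}u^2\,n_u(Z)=O\bigl((m-j-e)!\bigr).
\]
\end{lemma}

\begin{proof}
Put $q=|Q|$. Only $u\le m-q$ can contribute. There are at most $\binom m{q+u}$ choices of $\C$. Since $\delta^*\le(\delta:\delta^*)$, and the latter congruence has $q$ classes, Lemma~\ref{lem:congruences} bounds the number of choices of $\delta$.

The map $\varphi$ is determined by a bijection from the classes of the centralizer onto $Q$. At most $u$ of these classes have more than one element, so there are at most $u^e(q-e)!$ choices of $\varphi$. Thus
\[
n_u(Z)\le\min(m^2,D_u)\,u^e\,\gamma_{u+e}(q+u).
\]

For each of the seven values $j\le u<j+7$, the bound $D_u$ and Lemma~\ref{lem:gamma} give a contribution $O((m-j-e)!)$. For $u\ge j+7$ we use the bound $m^2$, together with $\gamma_{u+e}(q+u)\le\gamma_{j+e+7}(q+u)$. There are at most $m$ such terms, and each is at most $m^6\cdot O((m-j-e-7)!)$. Their sum is again $O((m-j-e)!)$.
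\end{proof}

\section{Main result}\label{sec:main}

We need two more lemmas. The first bounds the size of a subdirectly irreducible algebra, and the second bounds the number of coordinates needed to represent it. A \emph{character} of a finite abelian group is a homomorphism to $\mathbb R/\mathbb Z$.

\begin{lemma}\label{lem:size}
If $\bS\in\HSP(\A)$ is subdirectly irreducible, then $\log_2|S|\le(m-4)!+O((m-5)!)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rep} we may assume that the monolith is abelian. Take $\Q$, $\B$ and the $\F_i$ from that lemma, and let $\mathcal F$ be the set of distinct marked factors among the $\F_i$. An operator that vanishes on $M(\F)$ for all $\F\in\mathcal F$ vanishes on $M(\B)$, and hence on $M(\bS)$.

Put $L=L(\bS)$ and $q=|Q|\le m$. Choose $o\in Q$ with $L_o\ne0$, and a character $\chi$ of $M(\bS)_o$ that is nonzero on $L_o$.

We first define an operator $\varepsilon\in\Lambda(o,o)$ that acts as the identity on $L_o$. If $|L_o|\ne2$, let $\varepsilon=1$. Suppose that $|L_o|=2$. The ring $\Lambda(o,o)$ then acts on $L_o$ through a unital homomorphism $\lambda$ to $\mathbb F_2$. For each $\F\in\mathcal F$ with $|M(\F)_o|=4$, it acts on $M(\F)_o/L(\F)_o$ through another such homomorphism $\kappa_\F$. If $\kappa_\F\ne\lambda$, choose $\tau$ on which they differ. One of $\tau$ and $1-\tau$ is sent to $1$ by $\lambda$ and to $0$ by $\kappa_\F$. Let $\varepsilon$ be the product of these elements over all such $\F$. Then $\lambda(\varepsilon)=1$, and
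\begin{equation}\label{eq:eps}
\lambda(\tau)=0\quad\Longrightarrow\quad\kappa_\F(\varepsilon\tau)=0
\qquad\text{whenever }|M(\F)_o|=4.
\end{equation}

Now fix $x\in Q$. A nonzero $a\in M(\bS)_x$ generates a submodule that contains $L$. So every element of $L_o$ has the form $\tau(a)$ with $\tau\in\Lambda(x,o)$, and $\chi\varepsilon\tau(a)\ne0$ for some $\tau$. The characters $\chi\varepsilon\tau$ thus form a group that separates the points of $M(\bS)_x$. This group must be the whole character group, which has size $|M(\bS)_x|$.

Let $J$ be the subgroup of $\Lambda(x,o)$ consisting of the operators that vanish on $L_x$. Since $L\cong L(\F_1)$, the groups $L_x$ and $L_o$ have at most $m$ elements. So the index of $J$ is at most $|\Hom(L_x,L_o)|\le m^{\log_2m}$. For $\F\in\mathcal F$, let $2^{w(\F)}$ be the number of maps $M(\F)_x\to M(\F)_o$ induced by the operators $\varepsilon\tau$ with $\tau\in J$. These maps together determine $\chi\varepsilon\tau$, so
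\begin{equation}\label{eq:weights}
\log_2|S_x|\le(\log_2m)^2+\sum_{\F\in\mathcal F}w(\F).
\end{equation}

If $\F$ has defect $u$, then $w(\F)\le\log_2|M(\F)_x|\cdot\log_2|M(\F)_o|\le u^2$. Moreover, $L(\F)\cong L$. Hence $L(\F)_o\ne0$, and $w(\F)=0$ unless $M(\F)_x\ne L(\F)_x$. We estimate the sum in \eqref{eq:weights} over the factors with $w(\F)>0$.

\emph{Case $x\ne o$.} The fibres of $\F$ over $x$ and $o$ both have more than one element, so $u\ge2$. By Lemma~\ref{lem:count} with $j=3$ and $e=2$, the factors with $u\ge3$ contribute $O((m-5)!)$.

If $u=2$, then $\delta=0$, these two fibres have two elements each, and all other fibres are singletons. Thus $w(\F)\le1$ and $L(\F)_x=0$. The fibre over $o$ is then the only nontrivial class of the monolith of $\C$, and the fibre over $x$ is the other nontrivial class of its centralizer. Given $\C$, at most $(q-2)!$ choices of $\varphi$ remain. So these factors contribute at most $\gamma_4(q+2)$.

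\emph{Case $x=o$.} Here $0\ne L(\F)_o\ne M(\F)_o$, so $|M(\F)_o|\ge4$ and $u\ge3$. By Lemma~\ref{lem:count} with $j=4$ and $e=1$, the factors with $u\ge4$ contribute $O((m-5)!)$.

If $u=3$, then $\delta=0$, the fibre over $o$ has four elements, all other fibres are singletons, and $|L_o|=2$. For $\tau\in J$, the operator $\varepsilon\tau$ vanishes on $L(\F)_o$, and by \eqref{eq:eps} it maps $M(\F)_o$ into $L(\F)_o$. There are only two such maps, so $w(\F)\le1$. Given $\C$, there are at most $(q-1)!$ choices of $\varphi$. So these factors contribute at most $\gamma_4(q+3)$.

In both cases Lemma~\ref{lem:gamma} gives $\log_2|S_x|\le(m-4)!+O((m-5)!)$. As $\bS$ has at most $m$ fibres, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:merge}
Let $\bP=\F_1\times_\Q\dots\times_\Q\F_n$ be a fibre product of marked factors. Suppose that all $L(\F_i)$ are isomorphic to a module $L$ with $L_o\ne0$, and let $\chi$ be a character of $M(\bP)_o$. Then there is a morphism $h\colon\bP\to\bP'$ such that:
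\begin{enumerate}
\item[\rm(i)] $\bP'$ is a fibre product of at most $(m-2)!+O((m-3)!)$ marked factors;
\item[\rm(ii)] $\chi$ vanishes on the kernel of $M(h)_o$;
\item[\rm(iii)] the graph of $h$ is pp-definable from subuniverses of products of at most four of the $\F_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\chi(w)=\sum_i\chi_i(w_i)$, where $\chi_i$ is a character of $M(\F_i)_o$. We remove coordinates one at a time, by two kinds of moves.

\emph{Deletion.} If $n\ge2$ and $\chi_i=0$, project away the coordinate $i$.

\emph{Merging.} Suppose that $i,j,l$ are distinct, that $\F_i$ and $\F_j$ are the same marked factor, and that $\iota\colon M(\F_i)\to M(\F_l)$ is a module homomorphism with $\chi_i=\chi_l\iota$ on $M(\F_i)_o$. Replace the entry $a_l$ by
\[
a_l+\iota(a_i-a_j),
\]
and then drop the coordinate $i$.

Merging is a homomorphism. Indeed, let $f$ be a basic operation, and let $\bar a_i,\bar a_j,\bar a_l$ be tuples over $F_i,F_j,F_l$ with the same image in $Q$. Put $\bar w=\bar a_i-\bar a_j$. By \eqref{eq:linear},
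\[
f(\bar a_l+\iota\bar w)=f(\bar a_l)+\sum_s\tau_s(\iota w_s)
=f(\bar a_l)+\iota\bigl(f(\bar a_i)-f(\bar a_j)\bigr).
\]
Merging is also surjective, as one sees by taking $a_i=a_j$. The kernel of its linear part consists of the vectors $w$ with $w_l=-\iota w_i$ that are zero outside the coordinates $i$ and $l$. On such a vector over $o$ we have $\chi(w)=\chi_i(w_i)-\chi_l(\iota w_i)=0$.

So each move is a surjective morphism, and $\chi$ factors through its linear part. This gives a character for the smaller fibre product, with which we continue. Let $h$ be the composition of a maximal sequence of moves. Then (ii) holds. A fibre product is defined by binary relations, and each merging uses one relation of arity four, so (iii) holds as well.

It remains to count the coordinates once no move is possible. We may assume that at least two remain, so that all $\chi_i$ are nonzero. Every remaining factor has at least two elements over $o$.

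Suppose that a marked factor $\F$ occurred more than $|M(\F)_o|$ times. Then it would occur at least three times, and two of its occurrences would have the same character. We could then merge with $\iota$ the identity. Hence a factor of defect $u$ occurs at most $u+1$ times. By Lemma~\ref{lem:count} with $j=2$ and $e=1$, the factors with $u\ge2$ account for $O((m-3)!)$ coordinates.

A factor $\F$ of defect one has $\delta=0$ and a single fibre with more than one element. This fibre lies over $o$ and has two elements. Thus $M(\F)=L(\F)\cong L$, and $L_o$ has a unique nonzero character. If there were three coordinates of defect one, two of them carrying the same marked factor, we could merge with $\iota$ an isomorphism. So either at most two such coordinates remain, or they carry distinct marked factors. In the second case there are at most $\binom m{q+1}(q-1)!=\gamma_2(q+1)$ of them, where $q=|Q|$. Lemma~\ref{lem:gamma} now gives (i).
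\end{proof}

The main theorem follows by combining these lemmas with the examples.

\begin{theorem}\label{thm:main}
We have
\[
\log_2\rho(m)=(m-4)!+O\bigl((m-5)!\bigr)
\qquad\text{and}\qquad
\ell(m)=(m-2)!+O\bigl((m-3)!\bigr).
\]
The lower bounds $\rho(m)>2^{(m-4)!}$ and $\ell(m)\ge(m-2)!$ hold for all $m\ge5$, and are witnessed by Mal'tsev algebras.
\end{theorem}

\begin{proof}
The lower bounds are Examples~\ref{ex:size} and~\ref{ex:power}, and the upper bound on $\rho(m)$ is Lemma~\ref{lem:size}.

To bound $\ell(m)$, let $\bS\in\HSP(\A)$ be subdirectly irreducible. By Lemma~\ref{lem:rep} we may assume that its monolith is abelian, and we obtain $\B\le\bP=\F_1\times_\Q\dots\times_\Q\F_n$ and a surjective morphism $g\colon\B\to\bS$. Choose $o$ with $L(\bS)_o\ne0$, and a character $\chi_0$ of $M(\bS)_o$ that is nonzero on $L(\bS)_o$. Extend the character $\chi_0\circ M(g)_o$ from $M(\B)_o$ to a character $\chi$ of $M(\bP)_o$. Let $h\colon\bP\to\bP'$ be given by Lemma~\ref{lem:merge}.

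Put $K=M(\B)\cap\ker M(h)$. The image of $K$ under $M(g)$ is a submodule of $M(\bS)$, and $\chi_0$ vanishes on its component over $o$. This submodule does not contain $L(\bS)$, so it is zero.

If $a,b\in B$ satisfy $h(a)=h(b)$, then they lie in the same fibre and $a-b\in K$. Hence $g(a)=g(b)$. So $\bS$ is a homomorphic image of $h(\B)\le\bP'$. Since $\bP'$ is a subalgebra of a product of $n'\le(m-2)!+O((m-3)!)$ factors of $\A$, we get $\bS\in\HS(\A^{n'})$.
\end{proof}

Hobby and McKenzie \cite[Theorem 10.4]{HM} proved that a locally finite residually small variety that omits the types $\mathbf 1$ and $\mathbf 5$ of tame congruence theory is congruence modular. So the theorem holds under a formally weaker assumption.

\begin{corollary}
If an $m$-element algebra generates a residually small variety that omits types $\mathbf 1$ and $\mathbf 5$, then every subdirectly irreducible member of this variety has at most $2^{(m-4)!+O((m-5)!)}$ elements.
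\end{corollary}

\section{Relational bases}\label{sec:rel}

A compatible relation $T\le\A^n$ is \emph{critical} if it is meet irreducible among the subuniverses of $\A^n$, and is not a direct product of two relations of smaller arity, in any order of the coordinates. Every compatible relation can be obtained from critical ones and the unary relation $A$ by products, permutations of coordinates and intersections.

Let $\C_i$ be the projection of $T$ to the coordinate $i$. Let $\delta_1\times\dots\times\delta_n$ be the largest product congruence of $\prod_i\C_i$ for which $T$ is a union of classes. The image $R$ of $T$ in $\prod_i\C_i/\delta_i$ is the \emph{reduced representation} of $T$.

We use the following structure theorem of Kearnes and Szendrei. It is stated there for $k$-parallelogram terms, whose existence is equivalent to that of $k$-edge terms \cite{BI,KS12}.

\begin{theorem}[{\cite[Theorems 2.5 and 4.1]{KS12}, see also \cite[Section 2.3]{KS16}}]\label{thm:KS}
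Let $\A$ be a finite algebra with a $k$-edge term, and let $T$ be a critical relation of arity $n\ge\max(3,k)$. Then each $\F_i=\C_i/\delta_i$ is subdirectly irreducible with an abelian monolith. If $\nu_i$ denotes the centralizer of this monolith, then for all $i,j$ the image of $R$ in $\F_i/\nu_i\times\F_j/\nu_j$ is the graph of an isomorphism.
\end{theorem}

\begin{theorem}\label{thm:arity}
Let $\A\in\cA_m$ have a $k$-edge term. Then every compatible relation of $\A$ is pp-definable from compatible relations of arity at most
\[
\max\bigl(k-1,\;(m-2)!+O((m-3)!)\bigr).
\]
For every fixed $k\ge2$ we have $r_k(m)=(m-2)!+O((m-3)!)$.
\end{theorem}

\begin{proof}
The lower bound is Example~\ref{ex:arity}. For the upper bound it suffices to treat a critical relation $T$ of arity $n\ge\max(3,k)$. By Theorem~\ref{thm:KS}, the $\F_i$ are marked factors over $\Q=\F_1/\nu_1$ in such a way that the reduced representation $\mathbf R$ is a subalgebra of $\bP=\F_1\times_\Q\dots\times_\Q\F_n$ that maps onto $\Q$.

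It is enough to define $R$ from subuniverses of products of few $\F_i$. To see this, replace each relation in such a definition by its preimage in the corresponding product of the $\C_i$. This yields a pp-definition of $T$ from compatible relations of $\A$ of the same arities, cf.~\cite[Section 3.2]{BK}.

If $R=P$, then $R$ is defined by binary relations. Otherwise $R$ is meet irreducible among the subuniverses of $\bP$, since $T$ is meet irreducible and taking preimages preserves intersections. By Lemma~\ref{lem:basic}(ii), $N=M(\mathbf R)$ is a meet irreducible submodule of $M(\bP)$. Let $N^*$ be its cover. Then $L=N^*/N$ is the least nonzero submodule of $M(\bP)/N$.

Regard $M(\F_i)$ as a summand of $M(\bP)$. If it met $N$ nontrivially, then $N$ would contain $L(\F_i)$. The relation $R$ would then be closed under changing the $i$th entry within its class of the monolith, contrary to the maximality of $\delta_i$. So $M(\F_i)$ embeds into $M(\bP)/N$, and hence $L(\F_i)\cong L$.

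Choose $o$ with $L_o\ne0$, and a character $\chi$ of $M(\bP)_o$ that vanishes on $N_o$ but not on $N^*_o$. Let $h$ be given by Lemma~\ref{lem:merge}, and put $K=\ker M(h)$. As $\chi$ vanishes on $(N+K)_o$, the submodule $N+K$ does not contain $N^*$. Therefore $K\le N$, which means that $R=h^{-1}(h(R))$.

Thus $R$ is pp-definable from $h(R)$ and the graph of $h$. The relation $h(R)$ has arity at most $(m-2)!+O((m-3)!)$, and the graph of $h$ is pp-definable from relations of arity at most four.
\end{proof}

\section{Discussion}\label{sec:disc}

We close with a case in which the bounds are much smaller, and with two questions that our results leave open.

\subsection{Algebras with a group operation}

The examples of Section~\ref{sec:examples} have a large quotient on which a full symmetric group acts by automorphisms. This cannot happen in groups, rings or their expansions.

\begin{proposition}
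Let $\A\in\cA_m$ have a binary term operation under which $A$ is a group. Then every subdirectly irreducible $\bS\in\HSP(\A)$ satisfies $\log_2|S|\le m^{O(\log m)}$, and lies in $\HS(\A^\ell)$ for some $\ell\le m^{O(\log m)}$.
\end{proposition}

\begin{proof}
In a marked factor $(\C,\delta,\varphi)$, the group $C$ is generated by $\lfloor\log_2m\rfloor$ elements. By Lemma~\ref{lem:congruences} there are at most $m^2$ choices of $\delta$, and $\varphi$ is determined by the images of the generators. So there are at most $m^{2\log_2m+2}$ marked factors over any $\Q$. Each contributes at most $m^2$ to the sum in \eqref{eq:weights}, and occurs at most $m$ times in the fibre product $\bP'$ of Lemma~\ref{lem:merge}. The proofs of Lemma~\ref{lem:size} and Theorem~\ref{thm:main} now give the claim.
\end{proof}

\subsection{Exact values}

Our results are asymptotic, and we have not determined the error terms. The examples use only the marked factors with $\C=\A$. The upper bounds must also allow for the subalgebras with $m-1$ elements, which could raise the leading count from $(m-c)!$ to $m\,(m-c-1)!$.

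\begin{question}
What are $\rho(m)$, $\ell(m)$ and $r_2(m)$ exactly, for large $m$? Can the generators of the subdirectly irreducible algebras of maximum size be chosen to have a Mal'tsev term?
\end{question}

\subsection{Beyond modularity}

The bounds in \cite{Ke96} apply to subdirectly irreducible algebras with restricted type sets in residually small varieties that need not be congruence modular. Our argument does not cover this case, since both Lemma~\ref{lem:rep} and Lemma~\ref{lem:congruences} rely on modularity.

\begin{question}
What is the optimal bound in the setting of \cite{Ke96}? Is it still $2^{(1+o(1))(m-4)!}$?
\end{question}

\end{document}
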